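\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\rank{\operatorname{rank}}

\begin{document}

\title{Chern classes of stable toric sheaves: the prescription problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\geq 4$, we show that $1+c_1H+c_2H^2$ is the Chern polynomial of a stable rank $2$ torsion-free toric sheaf on $\P^n$ if and only if it satisfies Schwarzenberger's conditions and $c_1^2<4c_2$. We deduce this from a complete list of the Chern polynomials of stable rank $2$ sheaves on $\P^n$, $n\geq3$, toric or not. In arbitrary rank, we prove that the classes of stable sheaves of given degree form a finite union of cones defined by Macaulay's inequalities. We also show that Schwarzenberger's conditions suffice in any rank, in a range of Chern classes that is independent of $n$ and asymptotically sharp for $c_3$.
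\end{abstract}

\maketitle

\section{Introduction}

Hartshorne's conjecture predicts that rank $2$ vector bundles on the complex projective space $\P^n$ split for $n\geq 7$ \cite{Har74,OSS}. Tipler \cite{Tip} observed that a semistable bundle degenerates to a torsion-free sheaf which is \emph{toric}, that is, equivariant for the standard torus. The search for semistable bundles thus has two steps: finding toric sheaves with the Chern classes of a bundle, and deciding whether they can be smoothed. In this paper we settle the first step for stable sheaves of rank $2$, and study it in all ranks.

Throughout, \emph{stable} means torsion-free and slope stable. We write Chern polynomials as $1+c_1H+\dots+c_nH^n$ with $c_i\in\Z$. For a vector bundle of rank $r$, the Chern polynomial factors as $(1+x_1H)\cdots(1+x_rH)$ with $x_i\in\C$, and it satisfies Schwarzenberger's conditions \cite[Appendix 1]{Hirz}:
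\begin{equation}\label{eq:Schw}
s_j:=\sum_{i=1}^r\binom{x_i+j-1}{j}\in\Z\qquad\text{for } 0\leq j\leq n.
\end{equation}
In rank $2$ we set $\Delta=4c_2-c_1^2$. By \cite[Theorem 1.9]{Tip}, for each $n\geq3$ there is an integer $m$ such that the pairs $(c_1,c_2)=(2mt+1,m^2t^2+2mt)$, $t\geq1$, are realised by stable rank $2$ toric sheaves with $c_3=\dots=c_n=0$. Explicit families on $\P^4$ and $\P^5$ are given in \cite[Theorems 1.7 and 1.8]{Tip}. Our first result determines all such pairs.

\begin{theorem}\label{theo:main}
Let $n\geq3$ and $c_1,c_2\in\Z$. There is a stable rank $2$ toric sheaf on $\P^n$ with Chern polynomial $1+c_1H+c_2H^2$ if and only if \eqref{eq:Schw} holds, $\Delta>0$ and $\Delta\neq4$. For $n\geq4$, the condition $\Delta\neq 4$ follows from \eqref{eq:Schw}.
\end{theorem}

Since \eqref{eq:Schw} holds when $n!$ divides $c_2$, one may take $m=n!$ above, as was asked in \cite[Section 6.5]{Tip}.

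We obtain Theorem \ref{theo:main} by classifying all Chern polynomials in rank $2$, with no assumption on $c_3,\dots,c_n$. It is convenient to use the Grothendieck ring
$$K(\P^n)=\Z[h]/\langle h^{n+1}\rangle,\qquad h=1-\xi,\qquad \xi=[\cO(-1)],$$
in which a class is determined by its rank and its Chern polynomial. Up to a twist, a rank $2$ sheaf has $c_1\in\{1,2\}$.

\begin{theorem}\label{theo:rank2}
Let $n\geq3$ and $c=1+c_1H+\dots+c_nH^n$, with $c_1\in\{1,2\}$. The following are equivalent.
\begin{enumerate}
\item[(i)] $c$ is the Chern polynomial of a stable rank $2$ toric sheaf on $\P^n$.
\item[(ii)] $c$ is the Chern polynomial of a Gieseker semistable rank $2$ sheaf on $\P^n$, and $\Delta>0$, $\Delta\neq4$.
\item[(iii)] $(1-H)^{c_1}c$ is the Chern polynomial of the ideal sheaf of a closed subscheme of $\P^n$ of codimension at least $2$ (possibly empty).
\item[(iv)] There are integers $1\leq b_1\leq\dots\leq b_{n-1}$ such that $c$ is the Chern polynomial of
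$2+(c_1-1)h+\sum_{j=1}^{n-1}h^j\xi^{b_j}+h^n$.
\end{enumerate}
\end{theorem}

The $b_j$ are computed from $c$ by the recursion \eqref{eq:rec}, so (iv) is an explicit test. This solves the second problem of \cite[Section 6.6]{Tip} in rank $2$. Stable sheaves with $\Delta=4$ exist but are never toric. Proposition \ref{prop:four} gives their classes, which completes the list for all stable rank $2$ sheaves.

For $n=3$, the inequality $b_1\leq b_2$ reads $c_3\leq c_2^2$ if $c_1=1$, and $c_3\leq c_2^2-3c_2+4$ if $c_1=2$. These are the sharp bounds of Hartshorne \cite{Har80} and Okonek--Spindler \cite{OS}; see also \cite{Sch1}, and \cite{GK} for reflexive toric sheaves on $\P^3$. In higher rank, Chern classes of semistable sheaves were classified on $\P^2$ by Dr\'ezet and Le Potier \cite{DLP}, and on $\P^3$ up to rank $4$ by Schmidt \cite{Sch2}.

Our next result shows that the pattern in (iv) persists in every rank and dimension. By a \emph{Macaulay cone} we mean either a single class or a set
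\begin{equation}\label{eq:cone}
C^k(A,d)=\Big\{A+\sum_{j=k-1}^{n-1}h^j\xi^{b_j}+h^n\ \Big|\ b_j\in\Z,\ d<b_{k-1}\leq\dots\leq b_{n-1}\Big\},
\end{equation}
where $A\in K(\P^n)$, $d\in\Z$ and $2\leq k\leq n$. Such a set is cut out in $K(\P^n)$ by finitely many polynomial equations and inequalities.

\begin{theorem}\label{theo:cones}
Fix $n\geq2$, $r\geq2$ and $c_1\in\Z$. Let $\cS\subset K(\P^n)$ be the set of classes of stable sheaves of rank $r$ and degree $c_1$, or the set of classes of the toric ones. Then $\cS$ is a finite disjoint union of Macaulay cones. One of them has the form $C^2(A,d)$, and $c_2$ is constant on each of the others.
\end{theorem}

We describe $A$ in Section \ref{sec:vertex}. For example, if $c_1=1$ then $A=r$, so that for large $c_2$ condition (iii) above is the exact criterion in every rank.

Finally, we address the first problem of \cite[Section 6.6]{Tip}, which is to realise the Chern polynomials of potential vector bundles of higher rank.

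\begin{theorem}\label{theo:higher}
Let $r\geq3$, $c_1\in\Z$ and $\varepsilon>0$. There is $\eta>0$ with the following property. For every $n\geq r$, any polynomial $1+c_1H+\dots+c_rH^r$ that satisfies \eqref{eq:Schw} and
$$c_2\geq 1/\eta,\qquad c_3\leq(1-\varepsilon)c_2^2,\qquad |c_i|\leq(\eta c_2)^i\quad(4\leq i\leq r)$$
is the Chern polynomial of a stable rank $r$ toric sheaf on $\P^n$.
\end{theorem}

The condition on $c_3$ is asymptotically sharp, as all stable sheaves of given rank and degree satisfy $c_3\leq c_2^2+O(c_2)$ (Remark \ref{rem:sharp}).

Our constructions use chains of elementary injections, an idea taken from \cite{Tip}. Their numerical effect turns out to be governed by Macaulay's theorem on Hilbert polynomials. Consequently, in rank $2$, two fixed reflexive sheaves produce every possible Chern polynomial up to twist. For the converse statements we degenerate a sheaf to a cone over a linear section, and use the differential argument of Grauert--M\"ulich and Barth \cite{Barth}.

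\subsection*{Organisation}
Section \ref{sec:background} collects what we need on stability and Hilbert polynomials. Section \ref{sec:tools} contains the construction of subsheaves and two results on linear sections. Theorems \ref{theo:rank2} and \ref{theo:cones} are proved in Sections \ref{sec:rank2} and \ref{sec:higher}. Theorems \ref{theo:main} and \ref{theo:higher} are derived in Section \ref{sec:applications}.

\subsection*{Notations}
We set $S=\C[z_0,\dots,z_n]$ and $\Gamma_*(\cE)=\bigoplus_tH^0(\cE(t))$. The restriction of $\cE$ to a linear subspace $\Pi$ is $\cE_\Pi$. \emph{Invariant} means invariant under the torus. For $v\in K(\P^n)$, we denote by $v_j$ the coefficient of $h^j$. We order $K(\P^n)$ by declaring $v>0$ when the first non-zero $v_j$ is positive.

\section{Background on stability and Hilbert polynomials}\label{sec:background}

\subsection{Slope stability}
A torsion-free sheaf is stable if and only if its reflexive hull is. Stability is therefore unaffected by changes in codimension at least $2$. We will use the following standard facts.
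\begin{enumerate}
\item[(S1)] The stability of a toric sheaf can be tested on saturated invariant subsheaves \cite[Proposition 4.13]{Koo}.
\item[(S2)] On a general line, a slope semistable sheaf splits as $\bigoplus\cO(a_i)$ with $0\leq a_i-a_{i+1}\leq1$ (Grauert--M\"ulich theorem, \cite[Section 3.1]{HL}). For given rank and degree this leaves finitely many splitting types.
\item[(S3)] A slope semistable sheaf of rank $r$ satisfies $2rc_2\geq(r-1)c_1^2$ \cite{HL}. If $c_1=c_2=0$, its reflexive hull is an extension of flat bundles \cite[Theorems 1 and 2]{Sim}, hence is trivial on $\P^n$. In particular, stable rank $2$ sheaves have $\Delta>0$.
\end{enumerate}

\subsection{Classes of sheaves}
If $\Lambda$ is a linear subspace of codimension $k$, then $[\cO_\Lambda(-d)]=h^k\xi^d$. The Hilbert polynomial of $v$ is thus $\sum v_j\binom{t+n-j}{n-j}$, and our order compares Hilbert polynomials for $t\gg0$. The rank of $v$ is $v_0$, and
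\begin{equation}\label{eq:low}
v_1=c_1,\qquad v_2=\binom{c_1+1}{2}-c_2,\qquad v_3=\binom{c_1+2}{3}-\frac{(c_1+2)c_2}{2}+\frac{c_3}{2}.
\end{equation}
The class in $K(\P^n)\otimes\Q$ with rank $r$ and Chern polynomial $\prod_{i=1}^r(1+x_iH)$ is $\sum_i(1-h)^{-x_i}=\sum_js_jh^j$. Hence \eqref{eq:Schw} says exactly that this class lies in $K(\P^n)$.

\subsection{Macaulay cones}
For $1\leq k\leq n$ and $d\in\Z$, set
$$G^k_d=\Big\{\sum_{i=0}^{s-1}h^{k_i}\xi^{d+i}\ \Big|\ s\geq0,\ k\leq k_0\leq\dots\leq k_{s-1}\leq n\Big\}.$$

\begin{theorem}[Macaulay]\label{theo:Mac}
For $\gamma\in K(\P^n)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\gamma\in G^k_d$;
\item[(b)] $\gamma=[\cO_Z(-d)]$ for a closed subscheme $Z$ of codimension at least $k$;
\item[(c)] $\gamma=[\cQ]$ for a sheaf $\cQ$ of codimension at least $k$ with $\cQ(d)$ globally generated.
\end{enumerate}
\end{theorem}

The equivalence of (a) and (b) is Macaulay's description of Hilbert polynomials, in Gotzmann's form \cite{Mac,Har66,Got}. The extension to (c) is \cite[Proposition 3.1]{Del}. Indeed, $\cQ(d)$ has a filtration by structure sheaves of subschemes, so it has the Hilbert polynomial of their disjoint union.

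By (c), the set $G^k_d$ is closed under addition and increases with $d$. It consists of the elements of $G^1_d$ that are divisible by $h^k$. It is well ordered, since our order is the lexicographic order on the numbers $\#\{i\mid k_i=j\}$, $k\leq j\leq n$.

\begin{lemma}\label{lem:shift}
Let $w\in K(\P^n)$ have rank $0$, and let $d\in\Z$. There is $d'$ such that every $v\geq0$ in $w+G^1_d$ lies in $G^1_{d'}$.
\end{lemma}

\begin{proof}
First, each class $v\geq0$ of rank $0$ lies in some $G^1_{d'}$. Indeed, if $v$ has leading term $ph^j$ with $p>0$ and $j<n$, then for large $e$ the class $v-ph^j\xi^e$ has a positive leading term of order $j+1$. So $v$ is a sum of classes $h^j\xi^e\in G^1_e$.

For $\gamma\in G^1_d$, let $\gamma^{(s)}$ be the sum of its first $s$ terms, or $\gamma$ itself if there are fewer. Then $\gamma-\gamma^{(s)}\in G^1_{d+s}$. We claim that for some $s$, the inequality $w+\gamma\geq0$ implies $w+\gamma^{(s)}\geq0$. As $w+\gamma^{(s)}$ takes finitely many values, the lemma then follows from the first paragraph.

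Suppose the claim fails for every $s$. A diagonal argument gives an infinite non-decreasing sequence $(k_i)$ with the following property: for each $s$, the sum $\sigma_s=\sum_{i<s}h^{k_i}\xi^{d+i}$ satisfies $w+\sigma_s<0$, and $\sigma_s=\gamma^{(s)}$ for some $\gamma$ with $w+\gamma\geq0$. Let $\kappa$ be the eventual value of $k_i$. For large $s$ we have $w+\sigma_s\equiv w+\gamma$ modulo $h^\kappa$, and the coefficient of $h^\kappa$ in $w+\sigma_s$ is positive. Hence $w+\sigma_s>0$, a contradiction.
\end{proof}

Let $2\leq k\leq n$. A class $u\equiv h^{k-1}$ modulo $h^k$ can be written uniquely as $\sum_{j=k-1}^{n-1}h^j\xi^{b_j}+h^n$, and the integers $b_j$ are polynomials in the coefficients of $u$. For $k=2$, comparing coefficients of $h^{j+1}$ gives
\begin{equation}\label{eq:rec}
b_j=1-u_{j+1}+\sum_{i=2}^{j}(-1)^i\binom{b_{j+1-i}}{i}\qquad(1\leq j\leq n-1).
\end{equation}

\begin{lemma}\label{lem:cone}
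We have $C^k(A,d)=A+h^{k-1}\xi^d-G^k_d$. For $d'\geq d$,
$$C^k(A,d')=\{v\in C^k(A,d)\mid v_k\leq A_k-d'\}.$$
\end{lemma}

\begin{proof}
Given $\gamma\in G^k_d$, set $b_j=d+1+\#\{i\mid k_i\leq j+1\}$. The terms of $\gamma$ with $k_i=j+1$ add up to $h^j(\xi^{b_{j-1}-1}-\xi^{b_j-1})$. Summing over $j$ gives $h^{k-1}\xi^d-\gamma=\sum_{j=k-1}^{n-1}h^j\xi^{b_j}+h^n$, and every sequence in \eqref{eq:cone} arises in this way. The second statement follows from $v_k=A_k+1-b_{k-1}$.
\end{proof}

\section{Elementary injections and linear sections}\label{sec:tools}

In this section, $2\leq k\leq n$.

\subsection{Constructing subsheaves}
The next lemma is a version of the construction in \cite[Section 6.2]{Tip}.

\begin{lemma}\label{lem:construct}
Let $\cF\to\cO_\Lambda(-d)$ be a surjection, with $\Lambda$ linear of codimension $k-1$. Every class in $[\cF]-G^k_d$ is the class of a subsheaf $\cE\subset\cF$ such that $\cF/\cE$ has codimension at least $k$. If $\cF$ is toric and the kernel of the surjection is invariant, $\cE$ can be chosen invariant.
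\end{lemma}

\begin{proof}
We use induction on the number of terms of $\gamma\in G^k_d$. Write $\gamma=h^{k_0}\xi^d+\gamma'$ with $\gamma'\in G^{k_0}_{d+1}$. Choose linear subspaces $\Lambda''\subset\Lambda'\subset\Lambda$ of codimensions $k_0$ and $k_0-1$ in $\P^n$, taking coordinate subspaces in the toric case. The kernel $\cF'$ of $\cF\to\cO_{\Lambda''}(-d)$ has class $[\cF]-h^{k_0}\xi^d$. It surjects onto $\cI_{\Lambda''/\Lambda'}(-d)\simeq\cO_{\Lambda'}(-d-1)$. We conclude by applying the induction hypothesis to $\cF'$ and $\gamma'$.
\end{proof}

\begin{remark}\label{rem:quotient}
Let $\cF$ have positive rank and let $\Lambda$ be a linear subspace. For large $e$ there is a non-zero map $\cF\to\cO_\Lambda(e)$. If $\cK$ is its kernel, then $\cF/\cK$ is torsion-free of rank one on $\Lambda$. For any $\cK$ with this last property and large $d$, a non-zero section of $(\cF/\cK)(d)$ gives a sheaf $\cK\subset\cF'\subset\cF$ with $\cF'/\cK\simeq\cO_\Lambda(-d)$. In the toric case we take a coordinate subspace $\Lambda$, and weight vectors for the map and the section. Then $\cK$ and $\cF'$ are invariant.
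\end{remark}

\subsection{Degeneration to a cone}\label{sec:degeneration}
For a finitely generated graded module $N$ over $\C[z_0,\dots,z_{k-1}]$, let $\widehat N$ be the sheaf on $\P^n$ attached to $N[z_k,\dots,z_n]$. Its class is the numerator of the Hilbert series of $N$:
\begin{equation}\label{eq:series}
[\widehat N]=(1-\xi)^k\sum_t(\dim N_t)\,\xi^t .
\end{equation}
This is a Laurent polynomial in $\xi$ that does not depend on $n$. On a general $(k-1)$-plane, $\widehat N$ restricts to the sheaf attached to $N$. In particular, if $N$ is torsion-free and defines a stable sheaf on $\P^{k-1}$, then $\widehat N$ is stable.

Let $\cE$ be torsion-free, and take a general flag $\P^1\subset\dots\subset\P^n$. The sheaves $\cE_{\P^j}$ are torsion-free, and the Hilbert functions of the modules $M^j=\Gamma_*(\cE_{\P^j})$ do not depend on the general flag. We use coordinates, unrelated to the torus, in which $\P^j=\{z_{j+1}=\dots=z_n=0\}$. Restriction embeds $M^j/z_jM^j$ in $M^{j-1}$, with finite colength for $j\geq2$.

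\begin{lemma}\label{lem:degenerate}
Let $N\subset M^{k-1}$ be a graded submodule that contains the image of $M^k$ and is generated in degrees at most $d$. Then $[\cE]\in[\widehat N]-G^k_d$.
\end{lemma}

\begin{proof}
Filter $M^j[z_{j+1},\dots,z_n]$ by the powers of $z_j$. As $z_j$ is a non-zero-divisor, the associated graded module is
$$(M^j/z_jM^j)[z_j,\dots,z_n]\subset M^{j-1}[z_j,\dots,z_n].$$
A graded $S$-submodule, with the induced filtration, gives a graded $S$-submodule of it with the same Hilbert function. Starting from $M^n$, we do this for $j=n,\dots,k$. We obtain a submodule of $N[z_k,\dots,z_n]$ with the Hilbert function of $M^n$.

The quotient defines a sheaf $\cQ$ of class $[\widehat N]-[\cE]$, and $\cQ(d)$ is globally generated. This class is divisible by $h^k$, because $N$ and $M^{k-1}$ agree in large degree. We conclude by Theorem \ref{theo:Mac}.
\end{proof}

\begin{corollary}\label{cor:split}
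If $\cE$ splits as $\bigoplus\cO(a_i)$ on a general line, with all $a_i\geq-d$, then
$$[\cE]\in\sum_i\xi^{-a_i}-G^2_d\qquad\text{and}\qquad \dim M^j_t\leq\sum_ih^0(\cO_{\P^j}(a_i+t)).$$
\end{corollary}

\begin{proof}
Take $k=2$ and $N=M^1$. The inequality, which appears in \cite{BR}, follows by induction from $M^j/z_jM^j\subset M^{j-1}$.
\end{proof}

\subsection{Lifting subsheaves}
The next lemma is the standard argument behind the Grauert--M\"ulich theorem \cite{Barth,HL}. We include a proof because we need it for torsion quotients.

\begin{lemma}\label{lem:lift}
Let $\cE$ be torsion-free and $m\in\Z$. For a $k$-plane $\Pi$, let $\cQ^\Pi$ be the cokernel of $H^0(\cE_\Pi(m))\otimes\cO_\Pi(-m)\to\cE_\Pi$. Assume that
$$H^0\big(\cQ^\Pi(m)\otimes T_\Pi(-1)\big)=0$$
for general $\Pi$. Then there is a subsheaf $\cK\subset\cE$ with $(\cE/\cK)_\Pi\simeq\cQ^\Pi$ for general $\Pi$. If $\cE$ is toric, $\cK$ can be chosen invariant.
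\end{lemma}

\begin{proof}
Let $X=\{(x,\Pi)\mid x\in\Pi\}$, with projections $p$ to $\P^n$ and $q$ to the Grassmannian. Let $\cK'\subset p^*\cE$ be the image of $q^*q_*p^*\cE(m)\otimes p^*\cO(-m)$, and let $\cQ'=p^*\cE/\cK'$. Over a dense open set $U$ of the Grassmannian, these sheaves are flat and $\cQ'$ has fibres $\cQ^\Pi$.

Differentiation along the fibres of $p$ induces an $\cO_X$-linear map $\varphi:\cK'\to\cQ'\otimes\Omega_{X/\P^n}$. On a general fibre $\Pi$ of $q$, the sheaf $\cK'(m)$ is globally generated, and $\Omega_{X/\P^n}$ restricts to $T_\Pi(-1)^{\oplus(n-k)}$. So $\varphi$ vanishes on this fibre. Shrinking $U$ so that the cokernel of $\varphi$ is flat, we get $\varphi=0$ on $X_U=q^{-1}(U)$. In the toric case we replace $U$ by the union of its translates.

The variety $X$ is covered by charts $V\times\mathbb{A}^l$, with $V\subset\P^n$ affine and $\mathbb{A}^l$ a big cell of the fibre of $p$. Consider the sections in $\cE(V)[y_1,\dots,y_l]$ whose restriction to $X_U$ lies in $\cK'$. They form a submodule preserved by the $\partial/\partial y_i$. By Taylor's formula, this submodule contains the coefficients of its elements. Hence, on the intersection of the chart with $X_U$, the sheaf $\cK'$ is the pull-back of a subsheaf of $\cE|_V$.

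As $p$ is flat with irreducible fibres, these subsheaves glue over the open set $p(X_U)$. We take for $\cK$ the sheaf of sections of $\cE$ that lie in the glued subsheaf over $p(X_U)$. It has the required restrictions, and it is invariant in the toric case.
\end{proof}

\section{Chern classes in the rank two case}\label{sec:rank2}

In this section, $n\geq3$.

\subsection{Reflexive toric sheaves}
Let $\cF$ be a rank $2$ reflexive toric sheaf. By the description of Klyachko and Perling \cite{Kly,Per}, after a twist we have
$$\Gamma_*(\cF)=\bigoplus_{\alpha\in\Z^{n+1}}\Big(\bigcap_{i=0}^nE^i(\alpha_i)\Big)z^\alpha.$$
Here $E^i(t)$ is $0$ for $t<-g_i$, a line $L_i\subset\C^2$ for $-g_i\leq t<0$, and $\C^2$ for $t\geq0$. Any integers $g_i\geq0$ and lines $L_i$ may occur.

Let $\C\ell_1,\dots,\C\ell_p$ be the distinct lines among the $L_i$ with $g_i>0$. Set
$$f_j=\prod_{L_i=\C\ell_j}z_i^{g_i},\qquad d_j=\deg f_j,\qquad D=\sum_jd_j.$$
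Then $\cF$ is stable if and only if $D>0$ and $2d_j<D$ for all $j$ \cite[Corollary 2.5]{Tip}. Assume this, so that $p\geq3$.

The module $\Gamma_*(\cF)$ is generated by the $\ell_j/f_j$. Since the $f_j$ are pairwise coprime, in a relation $\sum\phi_j\ell_j/f_j=0$ each $\phi_j$ is divisible by $f_j$. The relations are therefore generated by the vectors $(w_jf_j)_j$ with $w\in\C^p$ and $\sum w_j\ell_j=0$. This gives a form of Perling's resolution (compare \cite[Section 3.1]{Tip}):
\begin{equation}\label{eq:res}
0\to\cO^{\oplus(p-2)}\to\bigoplus_{j=1}^p\cO(d_j)\to\cF\to0.
\end{equation}

\begin{lemma}\label{lem:disc}
A stable rank $2$ toric sheaf has $\Delta>0$ and $\Delta\neq4$.
\end{lemma}

\begin{proof}
Passing to the reflexive hull $\cF$ lowers $\Delta$ by a non-negative multiple of $4$. By \eqref{eq:res}, $\Delta(\cF)=\sum d_j(D-2d_j)>0$. If $D$ is odd, so is $\Delta$. If $D$ is even, then $D\geq4$ and $D-2d_j\geq2$, so $\Delta(\cF)\geq8$.
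\end{proof}

\begin{lemma}\label{lem:models}
For $c_1\in\{1,2\}$, every class in $2+c_1h-G^2_0$ is the class of a stable toric sheaf.
\end{lemma}

\begin{proof}
Take $p=c_1+2\leq n+1$ distinct lines, and $f_j=z_{j-1}$. The corresponding sheaf $\cF$ is stable, and $[\cF(-1)]=c_1+2-c_1\xi=2+c_1h$. The quotient of $\cF(-1)$ by the invariant subsheaf generated by $\ell_2/f_2,\dots,\ell_p/f_p$ is the structure sheaf of the hyperplane $z_0=0$. We conclude by Lemma \ref{lem:construct}.
\end{proof}

\subsection{Torsion-free sheaves}
We now show that no other class occurs. We need a torsion-free form of Barth's restriction theorem \cite{Barth}.

\begin{lemma}\label{lem:Barth}
Let $\cE$ be Gieseker semistable of rank $2$, with $c_1\in\{-1,0\}$ and $\Delta>0$. Set $k=2$ if $\Delta\neq4$, and $k=3$ if $\Delta=4$. Then $H^0(\cE_\Pi)=0$ for a general $k$-plane $\Pi$.
\end{lemma}

\begin{proof}
Suppose that $\cE_\Pi$ has a non-zero section for general $\Pi$. By (S2), $\cE$ splits as $\cO\oplus\cO(c_1)$ on a general line. The saturation of $\cO_\Pi\subset\cE_\Pi$ thus has degree $0$, and so equals $\cO_\Pi$. We get
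\begin{equation}\label{eq:section}
0\to\cO_\Pi\to\cE_\Pi\to\cI_Z(c_1)\to0,
\end{equation}
where $Z\subset\Pi$ has codimension $2$ and degree $c_2\geq1$. The section is then unique up to a scalar. In the notation of Lemma \ref{lem:lift} with $m=0$, we have $\cQ^\Pi=\cI_Z(c_1)$.

The bundle $T_\Pi(-2)$ has no sections, and the zero scheme of a non-zero section of $T_\Pi(-1)$ is a reduced point. When $c_1=0$, our choice of $k$ ensures that $Z$ has length at least $2$ or contains a line. Lemma \ref{lem:lift} therefore applies, and gives $\cK\subset\cE$ with $[\cK]\equiv1$ modulo $h^3$. Since $[\cE]\equiv2+c_1h-c_2h^2$ modulo $h^3$, we find $2[\cK]>[\cE]$. This contradicts Gieseker semistability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:rank2}]
The Chern polynomial of $h$ is $(1-H)^{-1}$. By Theorem \ref{theo:Mac} and Lemma \ref{lem:cone}, both (iii) and (iv) say that the rank $2$ class with Chern polynomial $c$ lies in $2+c_1h-G^2_0$. This implies (i) by Lemma \ref{lem:models}, and (i) implies (ii) by Lemma \ref{lem:disc}.

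Let $\cE$ be as in (ii). Lemma \ref{lem:Barth} for $\cE(-1)$ shows that $M^2$ vanishes in negative degrees, so its image lies in $N=M^1_{\geq0}$. As $\cE_{\P^1}=\cO(1)\oplus\cO(c_1-1)$, the module $N$ is generated in degree $0$, and $\dim N_t=2(t+1)+c_1$ for $t\geq0$. By \eqref{eq:series}, $[\widehat N]=2+c_1h$. Lemma \ref{lem:degenerate} gives $[\cE]\in2+c_1h-G^2_0$.
\end{proof}

It remains to treat non-toric sheaves with $\Delta=4$.

\begin{proposition}\label{prop:four}
The classes of stable rank $2$ sheaves with $c_1=c_2=2$ form the set $2+2h+h^2-G^3_0$. The same holds for Gieseker semistable sheaves.
\end{proposition}

\begin{proof}
Let $\cE$ be Gieseker semistable with these invariants. The sheaf $\cE_{\P^2}(-1)$ has $\chi=1$, and it has $H^2=0$ because it is trivial on a general line. So it fits in a sequence \eqref{eq:section} with $Z$ a point. It follows that $N=M^2_{\geq0}$ is generated in degree $0$, and
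$$[\widehat N]=(2-h^2-h^3)\xi^{-1}=2+2h+h^2.$$
Lemmas \ref{lem:Barth} and \ref{lem:degenerate}, with $k=3$, give $[\cE]\in[\widehat N]-G^3_0$.

Conversely, let $\cN$ be a null correlation bundle on $\P^3$. It is stable \cite{OSS}. Set $P=\Gamma_*(\cN(1))$. The sequence $0\to\cO\to\Omega_{\P^3}(2)\to\cN(1)\to0$ and the Koszul complex give $[\widehat P]=5-4\xi+\xi^2=2+2h+h^2$. The bundle $\cN(1)$ is globally generated, and splits as $\cO(2)\oplus\cO$ on a jumping line. Hence $P$ surjects onto the coordinate ring of this line. The stable sheaf $\widehat P$ thus surjects onto $\cO_\Lambda$ with $\Lambda$ of codimension $2$, and Lemma \ref{lem:construct} applies.
\end{proof}

\section{Chern classes in higher rank}\label{sec:higher}

\subsection{Two lemmas}
We first produce one cone of stable toric sheaves, uniformly in $n$.

\begin{lemma}\label{lem:exist}
Let $r\geq2$ and $c_1\in\Z$. There are $A\in\Z[\xi,\xi^{-1}]$ and $d\in\Z$ such that, for all $n\geq2$, every class in $C^2(A,d)$ is the class of a stable toric sheaf of rank $r$ and degree $c_1$.
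\end{lemma}

\begin{proof}
The toric bundle $\mathrm{Sym}^{r-1}T_{\P^2}$ is stable, being irreducible and homogeneous \cite{Um}. Multiply by $r^2$ the indices at which its Klyachko filtrations jump. By the slope formula \cite[Section 2.2]{Tip}, this multiplies by $r^2$ the slopes of all saturated invariant subsheaves. We obtain a toric bundle $\cF_0$ whose invariant subsheaves of smaller rank have slope at most $\mu(\cF_0)-1$. By (S1), an invariant subsheaf of rank $r$ and degree $\deg\cF_0-j$ is stable for $0\leq j<r$. Such subsheaves exist by Remark \ref{rem:quotient}. After a twist, we get a stable toric sheaf $\cF$ on $\P^2$ of degree $c_1$.

By the same remark, there is a non-zero $\Z^3$-graded map from $\Gamma_*(\cF)$ to a shift of $\C[z_0,z_1,z_2]/\langle z_0\rangle$. Let $P$ be the preimage of the submodule generated by one monomial of the image. The sheaf attached to $P$ agrees with $\cF$ outside a finite set. So $\widehat P$ is stable and toric of degree $c_1$. It surjects, with invariant kernel, onto $\cO_\Lambda(-d)$, where $\Lambda=\{z_0=0\}$ and $d$ is independent of $n$. Take $A=[\widehat P]-h\xi^d$, and apply Lemmas \ref{lem:construct} and \ref{lem:cone}.
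\end{proof}

The second lemma adapts to sheaves a classical principle for Hilbert functions of points (see \cite{BGM}). Recall that a graded module of regularity at most $t$ has a truncation in degrees $\geq t$ with a linear resolution, and that the same holds for $\Gamma_*$ of a $t$-regular sheaf \cite{EG}.

\begin{lemma}\label{lem:line}
Let $\cE$ be torsion-free on $\P^k$, $k\geq2$. Let $L=\{z=0\}$ be a hyperplane such that $\cE_L$ is torsion-free and $a$-regular. Denote by $\delta(t)$ the dimension of the cokernel of $H^0(\cE(t))\to H^0(\cE_L(t))$.
\begin{enumerate}
\item If $t>a$ and $\delta(t)\leq1$, then $\delta(t+1)\leq\delta(t)$.
\item Assume that $m>a$ and $\delta(m)=\delta(m+1)=1$. Let $e>m$ be minimal with $\delta(e)=0$. Then the cokernel of $H^0(\cE(m))\otimes\cO(-m)\to\cE$ is $\cO_\ell(-e)$ for some line $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the coordinate ring of $L$, let $M=\Gamma_*(\cE_L)_{\geq a}$, and let $N\subset M$ be the image of $\Gamma_*(\cE)_{\geq a}$. The module $M$ is generated by $M_a$, with linear relations. We view $\psi\in M_t^*$ as the polynomial map $R_1\to M_a^*$ of degree $t-a$ that sends $f$ to $w\mapsto\psi(f^{t-a}w)$. The annihilator $N_t^\perp$ has dimension $\delta(t)$, and partial derivatives map $N_{t+1}^\perp$ to $N_t^\perp$.

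(1) Let $0\neq\psi\in N_{t+1}^\perp$. Its partial derivatives span the space $N_t^\perp$, which must have dimension $1$. So $\psi$ depends on a single linear form: $\psi=\lambda^{t+1-a}\beta$ with $\lambda\in R_1^*$ and $\beta\in M_a^*$. Then $N_t^\perp=\C\lambda^{t-a}\beta$. As $t>a$, this determines $\lambda$ and $\beta$, hence $\psi$, up to scalars.

(2) By the above, $N_t^\perp=\C\lambda^{t-a}\beta$ for $m\leq t<e$, and $N_t=M_t$ for $t\geq e$. Differentiating, we see that $\lambda\beta\in M_{a+1}^*$. Therefore the map
$$M_a\otimes R\to\C[u],\qquad w\otimes f\mapsto\beta(w)f(\lambda)u^{\deg f},$$
kills the linear relations of $M$. It induces a surjection $M\to\C[u](-a)$, where $\C[u]$ is the coordinate ring of the point $[\lambda]\in L$. The kernel $M'$ has regularity at most $a+1\leq m$, and $M'_t=N_t$ for $m\leq t<e$.

Let $P=\Gamma_*(\cE)_{\geq m}$, let $P'\subset P$ be generated by $P_m$, and let $B$ be the image of $P'$ in $P/zP$. Then $B$ surjects onto $M'_{\geq m}$, with kernel concentrated in degree $m$. Hence $B$ has a linear resolution over $R$. Moreover,
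$$P/(P'+zP)\simeq N_{\geq m}/M'_{\geq m}\simeq\C[u](-e).$$
By Nakayama's lemma, $P/P'$ is generated by one element of degree $e\geq m+2$. The surjection $P'/zP'\to B$ is thus bijective in degrees $m$ and $m+1$. Since $B$ has linear relations, it is bijective in all degrees.

This means that $zP\cap P'=zP'$, so $z$ is a non-zero-divisor on $P/P'$. The cyclic module $(P/P')(e)$ therefore has dimension $t+1$ in each degree $t\geq0$. It is the coordinate ring of a line.
\end{proof}

\subsection{Decomposition into cones}
Let $\cS$ be as in Theorem \ref{theo:cones}. We treat both cases together. In the toric case, stable sheaves are understood to be toric, and the subsheaves $\cK$ to be invariant. For a class $\bar v$ modulo $h^k$, let $\cS(\bar v)$ be the set of elements of $\cS$ congruent to $\bar v$.

\begin{proposition}\label{prop:tail}
Let $2\leq k\leq n$, and assume that $\cS(\bar v)$ is non-empty. Then $v_k$ is bounded above on $\cS(\bar v)$, and there are $A$ and $d$ such that
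$$\{v\in\cS(\bar v)\mid v_k\leq A_k-d\}=C^k(A,d).$$
\end{proposition}

\begin{proof}
In this proof, $\cE$ ranges over the stable sheaves with class in $\cS(\bar v)$.

\emph{Step 1: the class $A$.} Call $[\cK]$ \emph{admissible} if $\cK\subset\cE$ for some $\cE$, with $\cE/\cK$ torsion-free of rank one on a linear subspace of codimension $k-1$. Admissible classes are congruent to $\bar v-h^{k-1}$ modulo $h^k$. They exist by Remark \ref{rem:quotient}. By that remark and Lemma \ref{lem:construct}, each admissible class $A'$ satisfies $C^k(A',d)\subset\cS(\bar v)$ for large $d$.

We have $z\cE(-1)\subset\cK\subset\cE$ for some linear form $z$. By (S2), the sheaves $\cK$ have finitely many generic splitting types. Corollary \ref{cor:split} then shows that the admissible classes lie in finitely many sets $w-G^2_{d_0}$. As $G^2_{d_0}$ is well ordered, there is a largest admissible class $A$. Lemma \ref{lem:shift}, applied to the classes $A-w$, shows that for large $d$,
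\begin{equation}\label{eq:adm}
A-A'\in G^k_d\qquad\text{for all admissible }A'.
\end{equation}

\emph{Step 2: linear sections.} We use the notation of Section \ref{sec:degeneration}. The sheaves $\cE_{\P^{k-1}}$ all have the same Hilbert polynomial. By (S2) and Corollary \ref{cor:split}, their restrictions to the members of the flag have bounded $h^0$. Kleiman's criterion \cite[Theorem 1.7.8]{HL} says that they then form a bounded family. So they are $a$-regular for a fixed $a$, and the modules $M=M^{k-1}$ have finitely many Hilbert functions.

Let $N\subset M$ be the image of $M^k$, and set $\delta(t)=\dim M_t/N_t$. Since $N=M^k/z_kM^k$, Equation \eqref{eq:series} gives
\begin{equation}\label{eq:sum}
[\cE]_k=[\widehat N]_k=[\widehat M]_k-\sum_t\delta(t).
\end{equation}
In particular, $[\cE]_k$ is bounded above.

Fix $m>a$ such that $[\widehat M]_k-2(m-a)+m+1<A_k$ for all $\cE$. The module $N+M_{>m}$ is generated in degrees at most $m+1$. By Lemmas \ref{lem:degenerate} and \ref{lem:cone},
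\begin{equation}\label{eq:B}
[\cE]\in C^k(B,m+1),\qquad B=[\widehat M]-\sum_{t\leq m}\delta(t)h^k\xi^t-h^{k-1}\xi^{m+1}.
\end{equation}
The class $B$ takes finitely many values, all congruent to $A$ modulo $h^k$. Using Lemma \ref{lem:shift}, fix $d\geq m+2$ so large that $C^k(A,d)\subset\cS(\bar v)$, that \eqref{eq:adm} holds, and that $A-B\in G^k_d$ whenever $B<A$.

We will show that $[\cE]\in C^k(A,d)$ as soon as $[\cE]_k$ is sufficiently negative. After increasing $d$, the proposition then follows from Lemma \ref{lem:cone}.

\emph{Step 3: the case $\delta(m)\geq2$.} By Lemma \ref{lem:line}(1), $\delta(t)\geq2$ for $a<t\leq m$. Our choice of $m$ gives $B_k<A_k$, so $A-B\in G^k_d$. If $[\cE]_k\leq B_k-d$, then \eqref{eq:B} and Lemma \ref{lem:cone} give
$$[\cE]\in C^k(B,d)\subset C^k(A,d).$$

\emph{Step 4: the case $\delta(m)\leq1$.} By Lemma \ref{lem:line}(1), there is $e\geq m$ with $\delta(t)=1$ for $m\leq t<e$ and $\delta(t)=0$ for $t\geq e$. The sum $\sum_{t<m}\delta(t)$ is bounded. By \eqref{eq:sum}, we thus have $e\geq d$ when $[\cE]_k$ is sufficiently negative.

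Lemma \ref{lem:line}(2) then shows that $\cQ^\Pi=\cO_\ell(-e)$ for a general $k$-plane $\Pi$, in the notation of Lemma \ref{lem:lift}. That lemma applies, because $T_\Pi(-1)|_\ell=\cO(1)\oplus\cO^{\oplus(k-1)}$ and $e\geq m+2$. It gives $\cK\subset\cE$ with $(\cE/\cK)_\Pi\simeq\cO_\ell(-e)$.

Enlarge $\cK$ so as to kill the largest subsheaf of $\cE/\cK$ of codimension at least $k$. This does not change the restriction to a general $\Pi$, as $\cO_\ell(-e)$ is pure. Now $\cE/\cK$ is pure of codimension $k-1$ and multiplicity one. Hence it is $\cI_{Z/\Lambda}(-e)$, with $\Lambda$ linear and $Z$ of codimension at least $2$ in $\Lambda$. So $[\cK]$ is admissible. By \eqref{eq:adm} and Theorem \ref{theo:Mac},
$$[\cE]=A+h^{k-1}\xi^e-(A-[\cK])-[\cO_Z(-e)]$$
lies in $A+h^{k-1}\xi^e-G^k_e=C^k(A,e)$, which is contained in $C^k(A,d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:cones}]
Let $\bar v$ be a class modulo $h^k$ with $\cS(\bar v)$ non-empty. If $k=n+1$, then $\cS(\bar v)$ is a single class. If $2\leq k\leq n$, Proposition \ref{prop:tail} writes it as the disjoint union of one cone $C^k(A,d)$ and finitely many sets $\cS(\bar v')$, with $\bar v'$ a class modulo $h^{k+1}$. We conclude by descending induction on $k$. For $k=2$ we obtain $\cS$ itself, which is non-empty by Lemma \ref{lem:exist}.
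\end{proof}

\subsection{The main cone}\label{sec:vertex}

\begin{proposition}\label{prop:vertex}
Let $\cS$ be the set of classes of all stable sheaves of rank $r$ and degree $c_1$. In Theorem \ref{theo:cones}, one can take for $A$ the largest class of a torsion-free sheaf $\cK$ of rank $r$ and degree $c_1-1$ whose non-zero subsheaves all have slope less than $c_1/r$.
\end{proposition}

\begin{proof}
For $k=2$, the sheaves $\cK$ of Step 1 have this property. Conversely, we show that any such $\cK$ has an admissible class. Choose a hyperplane $L=\{z=0\}$ with $\cK_L$ torsion-free. A non-zero section $s$ of $\cK_L(d+1)$ defines a subsheaf $\cO_L(-d)\subset\cK_L(1)$. Its preimage $\cE\subset\cK(1)$ contains $z\cK\simeq\cK$, with quotient $\cO_L(-d)$. It suffices to find $s$ for which $\cE$ is stable.

Suppose that $\cE'\subset\cE$ is saturated, with $0<\rank\cE'<r$ and slope at least $c_1/r$. Then $\cK'=\cE'\cap\cK$ is saturated in $\cK$ and differs from $\cE'$. So $\deg\cK'=\deg\cE'-1$. By Grothendieck's lemma \cite[Lemma 1.7.9]{HL}, the possible $\cK'$ belong to a family parametrised by a scheme $Y$ of finite type, independent of $d$. Moreover $\cE'\subset\cK'(1)$, so $s$ lies in the fibre of $\cK'(d+1)$ at the generic point of $L$.

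For fixed $\cK'$, this last condition defines a linear space of sections $s$. Choose $d_0$ with $\cK_L(d_0)$ globally generated. Some section $s_0$ of $\cK_L(d_0)$ does not lie generically in $\cK'(d_0)$, and our linear space meets $s_0\cdot H^0(\cO_L(d+1-d_0))$ trivially. For large $d$, its codimension thus exceeds $\dim Y$ for every $\cK'$. A general $s$ then gives a stable sheaf.
\end{proof}

\begin{remark}
If $r$ and $c_1$ are coprime, the two sets in Theorem \ref{theo:cones} coincide. Indeed, as in \cite[Section 2.3]{Tip}, a non-empty moduli space of stable sheaves is then projective. It has a torus fixed point, which is a toric sheaf by \cite[Propositions 4.2 and 4.4]{Koo}.

If $c_1=1$, the sheaves $\cK$ in Proposition \ref{prop:vertex} are the slope semistable sheaves of degree $0$, and (S3) gives $A=r$. For large $c_2$, the Chern polynomials of stable toric sheaves of rank $r$ and degree $1$ are therefore exactly the $c(\cI_Z)/(1-H)$, with $Z$ of codimension at least $2$.
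\end{remark}

\section{Applications}\label{sec:applications}

We return to the Chern polynomials of potential vector bundles. What remains to be checked is that the sequence \eqref{eq:rec} increases.

\subsection{A growth estimate}

\begin{lemma}\label{lem:growth}
Let $u\equiv h$ modulo $h^2$, and define the $b_j$ by \eqref{eq:rec}. Assume that $b_1\geq1$ and that, for some $l\leq n-1$,
$$b_{j+1}\geq b_j^{3/2}\ \ (j<l),\qquad b_l\geq25,\qquad u_i\leq\frac52\Big(\frac{b_l}5\Big)^{2(i-l-1)}\ \ (l+2\leq i\leq n).$$
Then $b_1\leq\dots\leq b_{n-1}$.
\end{lemma}

\begin{proof}
We prove by induction that $b_j\geq b_{j-1}^2/5$ for $j>l$. Note that $b^2/5\geq b^{3/2}$ when $b\geq25$. Set $b=b_{j-1}$. By induction, $b\geq5(b_l/5)^{j-l}\geq25$, so $u_{j+1}\leq b^2/10$. For $3\leq i\leq j$ we have
$$b_{j+1-i}^{\,i}\leq b^{\,i(2/3)^{i-2}}\leq b^2.$$
The binomial coefficients with odd $i$ in \eqref{eq:rec} thus add up to at most $b^2(\frac1{3!}+\frac1{5!}+\cdots)\leq0.18\,b^2$. Those with even $i$ are non-negative. Therefore
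$$b_j\geq\frac{b(b-1)}2-0.18\,b^2-0.1\,b^2=0.22\,b^2-\frac b2\geq\frac{b^2}5,$$
as required.
\end{proof}

\subsection{Prescribing Chern classes in rank two}

\begin{proof}[Proof of Theorem \ref{theo:main}]
The conditions are necessary by Lemma \ref{lem:disc}, and because the class of a sheaf lies in $K(\P^n)$.

For the converse, all conditions are invariant under twisting, so we may assume $c_1\in\{1,2\}$. The conditions on $\Delta$ then mean $c_2\geq1$ if $c_1=1$, and $c_2\geq3$ if $c_1=2$. Set $u=h+\sum_{j\geq2}s_jh^j\in K(\P^n)$. By Theorem \ref{theo:rank2}, we need $1\leq b_1\leq\dots\leq b_{n-1}$. From \eqref{eq:Schw}, \eqref{eq:low} and \eqref{eq:rec} we find
$$\begin{array}{c|ccc}
 & b_1 & b_2 & s_4\\ \hline
c_1=1 & c_2 & c_2(c_2+2)/2 & 1+c_2(c_2-22)/12\\
c_1=2 & c_2-2 & c_2(c_2-1)/2 & 5+c_2(c_2-37)/12
\end{array}$$
Thus $1\leq b_1\leq b_2$, which settles the case $n=3$.

Let $n\geq4$. The integrality of $s_4$ excludes $c_1=c_2=2$, that is, $\Delta=4$. It also shows that either $c_2\geq9$, or $(c_1,c_2)$ is one of $(1,4)$, $(1,6)$, $(2,4)$. As $\Delta>0$, both $x_1$ and $x_2$ have modulus $R=\sqrt{c_2}\geq2$. Hence, for $i\geq2$,
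\begin{equation}\label{eq:bound}
|u_i|=|s_i|\leq2\prod_{j=1}^i\frac{R+j-1}{j}\leq\frac32\,c_2^{i/2},
\end{equation}
since every factor is at most $R$ and the second is at most $3R/4$.

If $c_2\geq9$, then $b_2\geq\max(4c_2,c_2^{3/2})$. Moreover $\frac32c_2^{i/2}\leq\frac52(4c_2/5)^{2(i-3)}$ for $i\geq4$. So Lemma \ref{lem:growth} applies with $l=2$.

In the three remaining cases, the sequence $(b_j)$ begins as follows (in the last one, $s_5=-7$):
$$(1,4):\ 4,\,12,\,68;\qquad(1,6):\ 6,\,24,\,264;\qquad(2,4):\ 2,\,6,\,22,\,219.$$
If these terms exhaust $b_1,\dots,b_{n-1}$, we are done. Otherwise, by \eqref{eq:bound}, Lemma \ref{lem:growth} applies with $l=3$, $3$ and $4$ respectively.
\end{proof}

\subsection{Prescribing Chern classes in higher rank}

\begin{proof}[Proof of Theorem \ref{theo:higher}]
Take $A$ and $d$ from Lemma \ref{lem:exist}, and set $u=\sum s_jh^j-A\in K(\P^n)$. We must show that $d<b_1\leq\dots\leq b_{n-1}$. All constants below depend only on $r$, $c_1$ and $\varepsilon$. As $A$ is a fixed Laurent polynomial in $1-h$, there is $\kappa\geq1$ with $|A_i|\leq\kappa^i$ for all $i\geq1$. By \eqref{eq:low} and \eqref{eq:rec},
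\begin{equation}\label{eq:b12}
b_1=c_2+O(1),\qquad b_2=\tfrac12(c_2^2-c_3)+O(c_2).
\end{equation}
For small $\eta$, we deduce that $b_1>\max(d,0)$, $b_2\geq\max(25,b_1^{3/2})$ and $c_2^2+|c_3|=O(b_2)$.

The numbers $-x_i$ are the roots of $x^r+c_1x^{r-1}+\dots+c_r$. Hence
$$|x_i|\leq2\max_j|c_j|^{1/j}=O\big(b_2^{1/3}+\eta\,b_2^{1/2}\big).$$
Set $\theta=(10r+10)^{-1/4}$. For small $\eta$, both $\kappa$ and the $|x_i|$ are at most $\theta\sqrt{b_2}$. Estimating $s_i$ as in \eqref{eq:bound}, we get, for $i\geq4$,
$$|u_i|\leq(r+1)\big(\theta\sqrt{b_2}\big)^i=\frac{b_2^2}{10}\big(\theta\sqrt{b_2}\big)^{i-4}\leq\frac52\Big(\frac{b_2}5\Big)^{2(i-3)}.$$
Lemma \ref{lem:growth} with $l=2$ concludes the proof.
\end{proof}

\begin{remark}\label{rem:sharp}
By (S2) and Corollary \ref{cor:split}, the classes of stable sheaves of rank $r$ and degree $c_1$ lie in finitely many cones $C^2(A,d)$, with $A$ and $d$ independent of $n$. For each of them \eqref{eq:b12} holds as $c_2\to\infty$. So $b_1\leq b_2$ gives $c_3\leq c_2^2+O(c_2)$, and $1-\varepsilon$ cannot be replaced by $1+\varepsilon$ in Theorem \ref{theo:higher}.
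\end{remark}

\subsection{Remaining problems}
For $r\geq3$, we do not compute all the cones of Theorem \ref{theo:cones}. On $\P^2$ they are already governed by the Dr\'ezet--Le Potier curve \cite{DLP}.

We also make no claim about smoothability. For instance, Theorem \ref{theo:main} gives stable toric sheaves on $\P^4$ with Chern polynomial $1+3H^2$, whereas no stable rank $2$ bundle has this Chern polynomial \cite{BE}. What the theorem shows is that, for $n\geq4$, the existence of a stable toric sheaf imposes no condition on $(c_1,c_2)$ beyond the classical ones. Any further restriction obtained by the method of \cite{Tip} must come from the deformation theory of these sheaves.

\end{document}
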